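\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand\eqn[1]{(\ref{#1})}
\newcommand\Eqn[1]{Eq.~(\ref{#1})}
\newcommand{\e}{{\rm e}}
\newcommand{\nn}{\nonumber}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\cP}{\ensuremath{\mathcal{P}}}
\newcommand{\cT}{\ensuremath{\mathcal{T}}}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Exact Range of Monopole Charges in \cP\cT-Symmetric Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunable Berry-phase monopole of \cP\cT-symmetric two-level systems is extended to any
number of levels and to every covariant rule for unitary evolution with a time-dependent metric.
For two classes of rules, which contain the standard ones, the charges that the levels can
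carry simultaneously are shown to fill an explicit polytope. Each class is exactly the set of
rules for which its polytope formula holds. The result yields the least metric distortion
needed for prescribed charges, together with sharp limits on the phase and on geometric gain.
\end{abstract}

\maketitle

Quantum mechanics (QM) with unbroken parity-time-reversal (\cP\cT) symmetry admits
non-Hermitian Hamiltonians whose energies are nevertheless real \cite{BB}. Its geometric
phases can differ markedly from those found by Berry \cite{Berry}. For a two-level model, Gong
and Wang \cite{GW10} showed that the adiabatic phase is produced by a fictitious monopole whose
charge varies continuously with the non-Hermiticity, and that the accompanying string is
observable.

The theory is built on a modified inner product. An $N\times N$ Hamiltonian $H$ comes with a
positive-definite metric $W$ obeying
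\begin{equation}
WH=H^\dag W,
\label{WH}
\end{equation}
and amplitudes are computed as $\<\Psi|W|\Phi\>$. When $W$ depends on time, the Schr\"odinger
equation needs an extra term, which unitarity alone does not fix \cite{GW10,Most18}. The choice
made in Ref.~\cite{GW10} lowers the magnitude of the charge below $\half$. The choice made in
Ref.~\cite{GW13}, now widely adopted, raises it above $\half$.

Later studies have supplied Berry curvatures and quantum geometric tensors
\cite{ZWG,Das,WHG2}, covariant connections based on Dyson maps \cite{Arkhipov}, and criteria
for a global Hermitian description \cite{WHG1}. These tell us how to compute the phase of a
given system. To our knowledge, however, the attainable range of the tunable charge is known
only for two levels. Which charges can the levels of a larger system carry at the same time,
and how strongly must the metric be distorted to produce them?

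Below we (i) classify the covariant evolution rules by a single function, (ii) derive the
monopole and string for every $N$ and every such rule, and (iii) determine the exact joint range
of the $N$ charges when the eigenvalues of $W$ are prescribed. Step (iii) covers two infinite
classes of rules, one containing that of Ref.~\cite{GW10} and the other that of
Ref.~\cite{GW13}. We then compare with Hermitian systems along general loops, and apply the same
method to geometric amplification.

We start from the evolution equation ($\hbar=1$)
\begin{equation}
i\frac{d}{dt}|\Psi\>=(H-iK)|\Psi\>,\qquad \dot W=K^\dag W+WK,
\label{evol}
\end{equation}
where the second relation expresses unitarity \cite{GW10}. A {\it covariant rule} specifies $K$,
for every $N$, as a smooth function of $W$ that is real-linear in $\dot W$, satisfies this
relation, and has three further properties. (a) If $W\to UWU^{-1}$ with a constant unitary or
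antiunitary $U$, then $K\to UKU^{-1}$. (b) Multiplying $W$ by a positive constant leaves $K$
unchanged. (c) If $W(t)$ is block diagonal, then $K$ is the direct sum of the operators assigned
to the blocks.

Put $\eta=W^{1/2}$, $h=\eta H\eta^{-1}=h^\dag$, and $|\chi\>=\eta|\Psi\>$. Then
\begin{equation}
i\frac{d}{dt}|\chi\>=(h+v)|\chi\>,\qquad v=i(\dot\eta\eta^{-1}-\eta K\eta^{-1}),
\label{hv}
\end{equation}
and unitarity is equivalent to $v=v^\dag$. Let $G=\ln W$ have eigenvalues $\xi_k=\ln w_k$, and
let $L$ be the map $A\mapsto[G,A]$. In an eigenbasis of $G$, a function of $L$ acts as
$[F(L)A]_{kl}=F(\xi_k-\xi_l)A_{kl}$, with removable singularities filled in by continuity.

To find all rules, take $G$ diagonal. By linearity, (a), and (c), it is enough to treat $N=1$,
and $N=2$ with off-diagonal $\dot G$. If $\dot G$ is real, then (a) applied to complex
conjugation makes $K$ real, so $v$ is both imaginary and Hermitian. Hence $v=0$ for $N=1$. For
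$N=2$, $v$ has zero diagonal and $v_{12}=iu\dot G_{12}$ with $u$ real. Diagonal unitaries extend
this to complex $\dot G_{12}$. By (b), $u$ depends only on $\omega=\xi_1-\xi_2$, and exchanging
the two labels shows that it is odd. Writing $f(\omega)=1+\omega u(\omega)$ and using
$\dot\eta\eta^{-1}=[(\e^{L/2}-1)/L]\dot G$, we obtain
\begin{equation}
v=i\,\frac{f(L)-1}{L}\,\dot G,\qquad K=\frac{1-\e^{-L/2}f(L)}{L}\,\dot G .
\label{rule}
\end{equation}
Conversely, \Eqn{rule} defines a covariant rule for every smooth, real, even $f$ with $f(0)=1$.
The choices of Refs.~\cite{GW10} and \cite{GW13}, and the Dyson-map evolution of
Ref.~\cite{Znojil} with the map $W^{1/2}$, are, in this order,
\begin{eqnarray}
K=K^\dag:&& f(\omega)=\sech(\omega/2),\nn\\
K=\half W^{-1}\dot W:&& f(\omega)=\cosh(\omega/2),\label{three}\\
K=\eta^{-1}\dot\eta:&& f(\omega)=1.\nn
\end{eqnarray}
The first line follows by requiring $[1-\e^{-\omega/2}f(\omega)]/\omega$ to be even, the second
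from $W^{-1}\dot W=[(1-\e^{-L})/L]\dot G$, and the third from $v=0$.

Next let $H$ and $W$ be smooth functions of $\lambda=t/T\in[0,1]$ tracing a closed loop, with
non-degenerate energies $E_n$. Expand $|\chi\>=\sum_n c_n\e^{i\Theta_n}|\chi_n\>$ in
single-valued orthonormal eigenvectors of $h$, where $\Theta_n=-T\int_0^\lambda E_n\,d\lambda'$.
Equation \eqn{hv} becomes
\begin{equation}
\partial_\lambda c_n=-\sum_{n'}D_{nn'}\,\e^{i(\Theta_{n'}-\Theta_n)}c_{n'},
\end{equation}
with $D_{nn'}=\<\chi_n|\partial_\lambda\chi_{n'}\>+iT\<\chi_n|v|\chi_{n'}\>$. The matrix $D$ is
smooth and independent of $T$, so $c_n$ and $\partial_\lambda c_n$ are bounded uniformly in $T$.
After $D_{nn}$ is removed by an integrating factor, one integration by parts shows that each
term with $n'\ne n$ contributes $O(1/T)$. Thus $c_n(1)=\e^{i\gamma_n}c_n(0)+O(1/T)$, where
\begin{equation}
\gamma_n=\gamma_n^0-\int_0^T\!\<\chi_n|v|\chi_n\>\,dt,\quad
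\gamma_n^0=i\oint\<\chi_n|d\chi_n\>.
\label{gamma}
\end{equation}
Here $\gamma_n^0$ is the ordinary Berry phase of $h$.

The correction has a simple form in terms of the motion of the eigenvectors of $W$. Suppose that
$G=RG_0R^\dag$ with $R(t)$ unitary and $[G_0,\dot G_0]=0$, and put $J=i\dot RR^\dag$. Then
$\dot G=iLJ+R\dot G_0R^\dag$. The last term commutes with $G$ and drops out of $v$ because
$u(0)=0$. Therefore
\begin{equation}
v=J-f(L)J.
\label{vJ}
\end{equation}

We now construct the monopoles. Let $J_x,J_y,J_z$ be the matrices of spin $s=(N-1)/2$, with
$J_z|k\>=m_k|k\>$ and $m_k=s+1-k$. Choose the phases of the $|k\>$ so that $J_y$ is real and
$J_x$ is imaginary. Complex conjugation then acts on the spin as time reversal combined with the
reflection $x\to-x$, and we take it as \cP\cT. A \cP\cT-symmetric system is a pair of real
matrices $H_0,W_0$ satisfying \Eqn{WH}. We rotate it rigidly,
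\begin{equation}
H=RH_0R^\dag,\quad W=RW_0R^\dag,\quad R=\e^{-i\phi J_z}\e^{-i\theta J_y}.
\label{family}
\end{equation}
From here on a subscript $0$ refers to the unrotated system. If $|\chi_{n0}\>$ are the
eigenvectors of $h_0$, then $|\chi_n\>=\e^{-is\phi}R|\chi_{n0}\>$ is $2\pi$-periodic in $\phi$.
Since $iR^\dag dR=(J_z\cos\theta-J_x\sin\theta)d\phi+J_yd\theta$, Eqs.~\eqn{gamma} and \eqn{vJ}
give
\begin{equation}
\gamma_n=\oint\left[(s+q_n^z\cos\theta-q_n^x\sin\theta)\,d\phi+q_n^y\,d\theta\right],
\label{line}
\end{equation}
where, for $j=x,y,z$,
\begin{equation}
q_n^j=\<\chi_{n0}|\tilde J_j|\chi_{n0}\>,\qquad \tilde J_j=f(L_0)J_j .
\label{charge}
\end{equation}
By \cP\cT\ symmetry the $|\chi_{n0}\>$ can be chosen real, while $\tilde J_x$ is imaginary and
Hermitian. Hence $q_n^x=0$. The $d\theta$ term integrates to zero, so only $q_n\equiv q_n^z$
remains.

Regard $\theta,\phi$ as the polar angles of $\vec r=(x,y,z)$. Away from the poles, the form
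$(s+q_n\cos\theta)d\phi$ has flux $-q_n$ per unit solid angle. Its circulation in the direction
of increasing $\phi$ tends to $2\pi(s\pm q_n)$ at the north and south poles. By Stokes' theorem,
$\gamma_n$ is the flux of
\begin{equation}
\vec B_n=2\pi(s+q_n\sgn z)\,\delta(x)\delta(y)\,\vec e_z-q_n\frac{\vec r}{r^3}.
\label{field}
\end{equation}
Each level thus sees an isotropic monopole and a string, and we call $q_n$ its charge. There is
no conflict with the integrality of Chern numbers, because the family \eqn{family} in general
still depends on $\phi$ at the poles.

Fix the distinct energies $E_n$ and the metric eigenvalues $w_1\ge\dots\ge w_N>0$. Let
${\cal Q}$ be the set of vectors $(q_1,\dots,q_N)$ produced by all \cP\cT-symmetric systems with
these spectra. To determine ${\cal Q}$, write $S_p(A)$ for the sum of the $p$ largest eigenvalues
of a Hermitian matrix $A$, and $\Perm(y_k)$ for the convex hull of all permutations of
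$(y_1,\dots,y_N)$. We use three classical facts \cite{MOA,Horn}. First (Ky Fan), $S_p(A)$ is the
largest sum of expectation values of $A$ in $p$ orthonormal vectors, so $S_p$ is subadditive and
positively homogeneous. Second (Rado), a vector lies in $\Perm(y_k)$ if and only if, for each $p$,
any $p$ of its entries sum to at most the $p$ largest $y_k$, with equality for $p=N$. Third
(Horn), if $A$ is real symmetric with eigenvalues $y_k$, then every point of $\Perm(y_k)$ is the
diagonal of $A$ in some real orthonormal basis.

The central step is a matrix inequality. Let $J$ be any Hermitian matrix, with eigenvalues
$j_1\ge\dots\ge j_N$, and define
\begin{equation}
\bar k=N+1-k,\quad \Delta_k=\frac{j_k-j_{\bar k}}{2},\quad d_k=\ln\frac{w_k}{w_{\bar k}}.
\end{equation}
We begin with a single off-diagonal block,
\begin{equation}
C=\zeta\,\Pi^+J\Pi^-+\zeta^*\,\Pi^-J\Pi^+,\qquad|\zeta|=1,
\label{block}
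\end{equation}
where $\Pi^\pm$ are orthogonal projectors with $\Pi^+\Pi^-=0$. Let $\rho$ be the smaller of their
ranks. Take a singular value decomposition
$\Pi^+J\Pi^-=\sum_{k\le\rho}\nu_k|e_k^+\>\<e_k^-|$, with $\nu_1\ge\nu_2\ge\dots\ge0$ and
$|e_k^\pm\>$ in the range of $\Pi^\pm$. The eigenvalues of $C$ are $\pm\nu_k$ and $N-2\rho$
zeros, so $S_p(C)=\sum_{k\le\ell}\nu_k$ with $\ell=\min(p,N-p,\rho)$. The vectors
$(|e_k^+\>\pm|e_k^-\>)/\sqrt2$ are orthonormal, and for each $k$ their two expectation values of
$J$ differ by $2\nu_k$. Ky Fan's principle applied to $J$ and to $-J$ gives the known bound
\cite{LM}
\begin{equation}
S_p(C)\le\sum_{k\le\min(p,N-p,\rho)}\Delta_k .
\label{blockbound}
\end{equation}

Now let $g$ be smooth on $[0,\infty)$ with $g(0)=0$, $g'(0)\ge0$, and $g''\ge0$. Let $A$ be the
Hermitian matrix whose entries in the ordered eigenbasis of $G$ are
\begin{equation}
A_{kl}=\zeta\,g(\xi_k-\xi_l)J_{kl},\qquad k\le l .
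\label{A}
\end{equation}
We decompose $A$ into blocks of the form \eqn{block}. On the half plane $\alpha\ge\beta$, let $M$
be the positive measure with area density $g''(\alpha-\beta)$ and an additional line density
$g'(0)\,d\alpha$ on $\alpha=\beta$. Integrating twice, one finds for $k\le l$
\begin{equation}
M\{\xi_l<\beta\le\alpha<\xi_k\}=g(\xi_k-\xi_l).
\label{measure}
\end{equation}
Let $C_{\alpha\beta}$ be the matrix \eqn{block} in which $\Pi^+$ projects on the eigenvalues of
$G$ above $\alpha$ and $\Pi^-$ on those below $\beta$. Equation \eqn{measure} says, entry by
entry, that $A=\int C_{\alpha\beta}\,dM$. Hence $S_p(A)\le\int S_p(C_{\alpha\beta})\,dM$.

For $k\le N/2$, both projectors have rank at least $k$ precisely when
$\xi_{\bar k}<\beta\le\alpha<\xi_k$. By \Eqn{measure} this region has measure $g(d_k)$.
Integrating \Eqn{blockbound} therefore yields
\begin{equation}
S_p(A)\le\!\!\sum_{k\le\min(p,N-p)}\!\!\Delta_k\,g(d_k)=\sum_{k\le p}\Delta_k\,g(|d_k|).
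\label{key}
\end{equation}
The last equality holds because the summand on the right is odd under $k\to\bar k$, so any terms
with $N-p<k\le p$ cancel.

Suppose that $f$ is convex. Since $f'(0)=0$, we may take $g=f-1$, $\zeta=1$, $G=G_0$, and
$J=J_z$. Then $A=\tilde J_z-J_z$ and $\Delta_k=m_k$, so
\begin{equation}
S_p(\tilde J_z)\le S_p(J_z)+S_p(A)\le\sum_{k\le p}m_kf(d_k).
\label{upper}
\end{equation}
The numbers $m_kf(d_k)$ decrease with $k$ and sum to $0=\tr\tilde J_z$. The $q_n$ are the
diagonal entries of $\tilde J_z$ in an orthonormal basis, so the facts of Ky Fan and Rado give
${\cal Q}\subseteq\Perm(m_kf(d_k))$.

A single metric saturates all of these inequalities. For each $k<\bar k$, let $W_0$ have
eigenvectors $(|k\>\pm|\bar k\>)/\sqrt2$ with eigenvalues $w_k$ and $w_{\bar k}$. For odd $N$,
assign the middle eigenvalue to the state with $m_k=0$. We call this the {\it paired metric}. In
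each of its planes $J_z$ is purely off-diagonal with respect to the two eigenvectors. Hence, for
every rule,
\begin{equation}
\tilde J_z|k\>=m_kf(d_k)|k\>.
\label{paired}
\end{equation}
By Horn's theorem, any point of $\Perm(m_kf(d_k))$ is the diagonal of this matrix in some real
orthonormal basis $|\chi_{n0}\>$. That point is realized by the real Hamiltonian
\begin{equation}
H_0=W_0^{-1/2}\sum_nE_n|\chi_{n0}\>\<\chi_{n0}|\,W_0^{1/2}.
\label{H0}
\end{equation}

Suppose instead that $f$ is positive definite, meaning that every matrix $[f(\xi_k-\xi_l)]$ is
positive semidefinite. By Bochner's theorem, $f(\omega)=\int\e^{i\tau\omega}d\mu(\tau)$ for a
probability measure $\mu$. Then $\tilde J_z=\int W_0^{i\tau}J_zW_0^{-i\tau}d\mu(\tau)$, and so
$S_p(\tilde J_z)\le S_p(J_z)$, a case of the Bapat--Sunder inequality \cite{BS}. This gives
${\cal Q}\subseteq\Perm(m_k)$. A metric diagonal in the basis $|k\>$ has $\tilde J_z=J_z$, and
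\Eqn{H0} then realizes every point of $\Perm(m_k)$. Altogether, for all $N$ and all spectra,
\begin{equation}
{\cal Q}=
\begin{cases}
\Perm(m_k), & f\text{ positive definite},\\[4pt]
\Perm\!\Big(m_k\,f\big(\ln\frac{w_k}{w_{\bar k}}\big)\Big), & f\text{ convex}.
\end{cases}
\label{main}
\end{equation}
The field \eqn{field} together with the exact range \eqn{main} is the main result of this work.
The upper bounds did not use the reality of $H_0$ or $W_0$, so the range of the $q_n^z$ is the
same if only \Eqn{WH} is imposed.

Neither hypothesis in \Eqn{main} can be weakened. Assume that the second formula holds for all
$N$ and $w_k$. For $s=\half$, a diagonal metric realizes the charges $\pm\half$. Thus $|f|\ge1$,
and $f\ge1$ by continuity. For $s\ge\frac32$ and $\omega\ge\omega'\ge0$, let $G_0$ have
eigenvalues $\half(\omega,\omega',0,\dots,0,-\omega',-\omega)$. Use the eigenvectors of the paired
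metric, but put $\omega/2,-\omega'/2$ in the plane $m_k=\pm s$ and $\omega'/2,-\omega/2$ in the
plane $m_k=\pm(s-1)$. The two positive charges from these planes must obey the $p=2$ inequality,
\begin{equation}
(2s-1)f\Big(\frac{\omega+\omega'}2\Big)\le sf(\omega)+(s-1)f(\omega').
\end{equation}
Letting $s\to\infty$ shows that $f$ is convex on $[0,\infty)$. Being smooth and even, it is
convex everywhere.

Assume next that the first formula always holds. Then $\tilde J_z\le s$ for every real metric,
because the eigenvalues of $\tilde J_z$ are attainable charges. Given any $\xi_1,\dots,\xi_p$,
let $G_0$ be supported on the span of $|1\>,\dots,|p-1\>,|N\>$. Give it these eigenvalues there,
with real eigenvectors that all have overlap $p^{-1/2}$ with $|N\>$. As $s\to\infty$, $J_z/s$
tends to $1-2|N\>\<N|$ on this $p$-dimensional space. In the eigenbasis of $G_0$, the
corresponding block of $\tilde J_z/s$ therefore tends to $1-(2/p)[f(\xi_k-\xi_l)]$. This limit
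cannot exceed $1$, so $f$ is positive definite.

Both monopole results of Gong and Wang are contained in the case $s=\half$. Up to a constant
rotation about $z$, their model is
\begin{equation}
H_0=\varepsilon+2aJ_z+2ibJ_x,\qquad W_0\propto1-2(b/a)J_y,
\end{equation}
with $a^2>b^2$. This metric is paired, and $\sech(d_1/2)=|{\cal U}|$ with
${\cal U}=\sqrt{a^2-b^2}/a$. Since $h_0=\varepsilon+2{\cal U}|a|J_z$, \Eqn{paired} gives
$q_\pm=\pm\half\sgn(a)f(d_1)$. The first two rules in \Eqn{three} yield $\pm{\cal U}/2$ and
$\pm1/(2{\cal U})$. For $z>0$, \Eqn{field} is then the field of Ref.~\cite{GW10} or
Ref.~\cite{GW13}. The factor $\sgn z$ extends it to surfaces that cut the negative axis.

For general $N$ the two rules behave very differently. The rule of Ref.~\cite{GW10} is positive
definite, because
\begin{equation}
\sech\frac\omega2=\int_{-\infty}^{\infty}\frac{\e^{i\tau\omega}\,d\tau}{\cosh\pi\tau}.
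\label{sech}
\end{equation}
Under it, no metric can take the charges outside the polytope already available to Hermitian
systems. The rule of Ref.~\cite{GW13} is convex, and \Eqn{main} becomes the following statement.
Charges $q_1\ge\dots\ge q_N$ are attainable if and only if they sum to zero and
\begin{equation}
\sum_{k\le p}q_k\le\sum_{k\le p}m_k\,\frac{w_k+w_{\bar k}}{2\sqrt{w_kw_{\bar k}}},
\qquad 1\le p<N.
\label{cosh}
\end{equation}

This also solves the inverse problem. If only the condition number is limited, $w_1/w_N\le\kappa$,
then $|d_k|\le\ln\kappa$, and equality can hold for all $k\ne\bar k$ at once. Using
$\sum_{k\le p}m_k=p(N-p)/2$, define
\begin{equation}
\Lambda=\max\Big\{1,\ \max_{1\le p<N}\frac{2(q_1+\dots+q_p)}{p(N-p)}\Big\}.
\end{equation}
A convex rule can produce the ordered zero-sum charges $q_k$ if and only if
$f(\ln\kappa)\ge\Lambda$. For the rule of Ref.~\cite{GW13} the least condition number is
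\begin{equation}
\kappa_{\min}=\big(\Lambda+\sqrt{\Lambda^2-1}\big)^2 .
\label{kappa}
\end{equation}
Under this rule $q_n={\rm Re}\,\tr(P_nJ_z)$, where $P_n$ is the spectral projector of $H_0$, in
line with the metric independence noted in Ref.~\cite{ZWG}. The charges therefore give a lower
bound on the condition number of {\it every} metric of $H_0$. The conditions with $p>1$ matter.
For $s=\frac32$, one level can reach charge $3$ at $\kappa=7+4\sqrt3$, whereas the charges
$(3,3,-3,-3)$ require $\kappa=17+12\sqrt2$.

Several ingredients have precedents. Bruno \cite{Bruno} found non-quantized monopoles and strings
for rigidly rotated anisotropic Hermitian spins, which is the case $W_0=1$ of \Eqn{line}.
Mostafazadeh \cite{Most18} gave the general metric-compatible connection without covariance
conditions. Dittmann and Uhlmann \cite{DU} labeled connections on purifications of density
matrices by one function, and \Eqn{rule} is the analog of their family for metrics. Fourier
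representations such as \Eqn{sech} are standard for matrix means \cite{HK}, and the pairing of
$w_k$ with $w_{\bar k}$ is familiar from Kantorovich-type inequalities \cite{BWK}. For linear $g$,
\Eqn{key} reduces to a commutator inequality for spectral spreads, of the kind proved by Massey,
Stojanoff, and Z\'arate \cite{MSZ}. What is new here, as far as we know, is the sharp inequality
for every convex $g$, the ranges \eqn{main} with their converses, and their consequences for
geometric phases.

Rigid rotations are not needed for the comparison with Hermitian systems. For any closed loop, the
Hamiltonians $h_\tau=W^{i\tau}hW^{-i\tau}$ with $\tau$ real are Hermitian, periodic, and
isospectral with $H$. Let $\gamma_n^\tau$ be the ordinary Berry integral of the eigenvectors
$W^{i\tau}|\chi_n\>$. Since $W^{-i\tau}\,dW^{i\tau}/dt=[(1-\e^{-i\tau L})/L]\dot G$,
\begin{equation}
\gamma_n^\tau=\gamma_n^0+i\int_0^T\<\chi_n|\Big[\frac{1-\e^{-i\tau L}}{L}\dot G\Big]|\chi_n\>\,dt .
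\end{equation}
For a positive-definite rule, $\mu$ is symmetric and has finite moments because $f$ is even and
smooth. Averaging over $\mu$ turns $i$ times the bracket into $-v$, and \Eqn{gamma} gives
$\gamma_n=\int\gamma_n^\tau\,d\mu(\tau)$. In particular, the Berry-like phase of Ref.~\cite{GW10}
obeys
\begin{equation}
\gamma_n=\int_{-\infty}^{\infty}\frac{\gamma_n^\tau\,d\tau}{\cosh\pi\tau}
\label{average}
\end{equation}
for every $N$ and every loop. It is exactly an average of ordinary Berry phases. In the two-level
model the magnetic field in $h_\tau$ is tilted from that in $h$ by the angle $\tau d_1$, and
$|{\cal U}|$ is the mean cosine of this tilt.

For a convex rule one obtains a sharp limit on the departure from the Berry phase of $h$. Consider
any loop along which $W$ has a smooth eigenframe $R(t)$. Its eigenvalues may vary. Let
$\Delta_k(t)$ refer to $J=i\dot RR^\dag$. Equations \eqn{gamma}, \eqn{vJ}, and \eqn{key} imply,
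for every set $I$ of $p$ levels,
\begin{equation}
\sum_{n\in I}(\gamma_n-\gamma_n^0)\le\sum_{k\le p}\int_0^T\Delta_k\,[f(d_k)-1]\,dt .
\label{loop}
\end{equation}
Equality holds for all $I=\{1,\dots,p\}$ when the paired metric, with $|\chi_{n0}\>=|n\>$, is
turned once about the $z$ axis in the positive sense.

The same inequality applies to systems with gain and loss that follow the unmodified equation
$K=0$. Their geometric phase is complex \cite{GaWr}, and the resulting amplification has recently
been analyzed and measured \cite{OS,Lane}. We keep \Eqn{WH} but allow complex $H_0$ and $W_0$.
Equation \eqn{rule} now holds with $f(\omega)=\e^{\omega/2}$. The derivation of \Eqn{gamma} did
not use $v=v^\dag$, and \Eqn{vJ} remains valid for constant $G_0$. One slow turn about the $z$
axis thus gives $\gamma_n=2\pi[s+\<\chi_{n0}|\e^{L_0/2}J_z|\chi_{n0}\>]$, which multiplies
$|c_n|$ by $\e^{2\pi\Gamma_n}$ with
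\begin{equation}
\Gamma_n=\<\chi_{n0}|\,i\sinh(L_0/2)J_z\,|\chi_{n0}\>.
\end{equation}
The operator here is the matrix \eqn{A} with $\zeta=i$ and $g(\omega)=\sinh(\omega/2)$, so
\Eqn{key} applies. For the paired metric its eigenvalues are $m_k\sinh(|d_k|/2)$, which saturate
that bound. Horn's theorem, used in an eigenbasis of this operator, then shows that the vectors
$(\Gamma_1,\dots,\Gamma_N)$ fill exactly
\begin{equation}
\Perm\Big(m_k\,\frac{|w_k-w_{\bar k}|}{2\sqrt{w_kw_{\bar k}}}\Big).
\label{gain}
\end{equation}
At condition number $\kappa$, the largest gain per turn is therefore
$\exp[\pi s(\kappa^{1/2}-\kappa^{-1/2})]$.

In summary, tunable monopoles occur in \cP\cT-symmetric QM for any finite number of non-degenerate
levels. Positive-definite rules confine the charges to the Hermitian polytope. Convex rules
stretch that polytope by factors fixed by pairs of metric eigenvalues, and every point of the
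stretched polytope is realized by a \cP\cT-symmetric Hamiltonian. For rules outside these two
classes Eqs.~\eqn{charge} and \eqn{field} still hold, but neither formula in \Eqn{main} is valid
in general, and we have not found a closed form for the range.

\end{document}
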